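# Energy quantisation for thin Riemannian bodies in every dimension and codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewicka proved that the minimal energy of a prestrained plate in $\mathbb R^3$, once it is $O(h^2)$, can scale only with even powers of the thickness $h$. We prove this quantisation for thin neighbourhoods of a submanifold $S$ of any dimension, codimension and topology, mapped into Euclidean space or into any closed Riemannian manifold. It follows from a two-sided energy estimate that holds to all orders and is uniform in the metric. For the Euclidean target we find the $\Gamma$-limit at every level $h^{2n}$ with $2n\ge\max(4,\dim S)$. In high codimension we determine all scalings: the only further one is $h^2|\log h|$, and it occurs exactly when the body is not spin.

## 1. Introduction

### 1.1 Setting

Let $S$ be the closure of a relatively compact, connected Lipschitz domain in a smooth $k$-manifold $\hat S$. It may be a closed manifold or a point. Let $\pi:M\to\hat S$ be a Euclidean vector bundle of rank $m\ge1$, whose total space is oriented and has dimension $d=k+m\ge2$. We identify $\hat S$ with the zero section. Let $g$ be **any** smooth Riemannian metric on $M$, and put
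$$\Omega_h=\{\xi\in M_x:\ x\in\operatorname{int}S,\ |\xi|<h\}.$$
This covers both geodesic tubes around submanifolds and the plates $\omega\times(-h/2,h/2)$ of [1]. Let $\mu_h$ be the product of a fixed smooth positive measure $dx$ on $S$ and the normalised Lebesgue measure on the fibre balls.

The target $(N,\tilde g)$ is either $\mathbb R^d$ or a closed, connected, oriented Riemannian $d$-manifold, isometrically embedded in some $\mathbb R^\nu$. Write $SO$ for the set of orientation-preserving isometries $T_pM\to T_yN$. Using Hilbert–Schmidt norms, set
$$E_h(u)=\int_{\Omega_h}\operatorname{dist}^2(du,SO)\,d\mu_h,\qquad e_h=\inf_{W^{1,2}(\Omega_h;N)}E_h .$$
The curvature tensors are $\mathrm{Rm}$ and $\widetilde{\mathrm{Rm}}$, with $\mathrm{Rm}(a,b,b,a)$ giving sectional curvature. Throughout, $h$ is small, constants do not depend on $h$, and $\asymp$ means two-sided comparability.

### 1.2 Previous results

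* **Plates** ($k=2$, $N=\mathbb R^3$). After work on the levels $h^2$ [2, 3] and $h^4$ [4, 5], Lewicka [1] characterised $e_h=O(h^{2n+2})$ by the vanishing of curvature to order $n-2$ on the midplate. She deduced quantisation and found all the higher $\Gamma$-limits.
* **General $k,m$, with $N=\mathbb R^d$.** Kupferman and Solomon [6] found the $\Gamma$-limit at level $h^2$. Maor and Shachar [7] characterised $e_h=o(h^2)$ and showed that it implies $e_h=O(h^4)$. They also showed that $e_h=o(h^4)$ forces $\mathrm{Rm}|_S=0$. They asked for a sufficient condition (their Question 2) and for the $\Gamma$-limit at level $h^4$ (Question 3).
* **Curved targets.** Krömer and Müller found the $\Gamma$-limit at level $h^4$ when $S$ is a point [8] or a geodesic segment [9].
* **Energies above $h^2$.** Lewicka and Li [10] give upper bounds $h^\theta$, $\theta<2$, for all $k,m$ when $S$ is a ball. The law $h^2|\log h|$ is known for conical defects [11, 12]. The paper [12] also compares two- and three-dimensional plate energies.

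To my knowledge, the levels beyond $h^4$ had been treated only for plates in $\mathbb R^3$.

### 1.3 New results

A *framed map* is a pair $(F,q)$ of class $W^{1,2}$, where $F:S\to N$ and $q_x:T_xM\to T_{F(x)}N$ is linear with $|q|\le\sqrt d$. The derivative $\nabla q$ along $S$ uses the Levi-Civita connections of $M$ and $N$. For $j\ge2$ put
$$D_j(q)=\nabla^{j-2}\mathrm{Rm}-q^*\nabla^{j-2}\widetilde{\mathrm{Rm}},$$
where the curvature is differentiated in all directions. Let $r_{h,n}$ be the infimum over framed maps of
$$J_{h,n}(F,q)=\int_S\Big(\operatorname{dist}^2(q,SO)+\big|dF-q|_{TS}\big|^2+h^2|\nabla q|^2+\sum_{j=2}^nh^{2j}|D_j(q)|^2\Big)dx .$$
In particular, $J_{h,1}$ is a stretching-plus-bending energy.

**Theorem 1 (uniform estimate).** For every $n\ge1$,
$$e_h+h^{2n+2}\asymp r_{h,n}+h^{2n+2}.\tag{1}$$
If $N=\mathbb R^d$, then also
$$e_h+h^{2n+2}\asymp r_{h,1}+h^4\int_{\Omega_h}|\mathrm{Rm}|^2d\mu_h+h^{2n+2}.\tag{2}$$
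The constants and the range of $h$ are uniform over any family of metrics $g$ that is uniformly positive definite and bounded in each $C^l$ on a fixed neighbourhood of $S$. In particular, $g$ may depend on $h$.

A *development* is a smooth framed map with $q\in SO$, $dF=q|_{TS}$ and $\nabla q=0$. From now on $g$ is fixed.

**Theorem 2 (quantisation).** For every $n\ge1$ the following are equivalent.

* (a) $\liminf_{h\to0}h^{-2n}e_h=0$.
* (b) There is a development with $D_j(q)=0$ on $S$ for $2\le j\le n$.
* (c) For some $h_0$ there is a smooth orientation-preserving $Y:\Omega_{h_0}\to N$ with $Y^*\tilde g-g=O(|\xi|^{n+1})$.
* (d) $e_h=O(h^{2n+2})$.

Moreover, exactly one of the following holds:

1. $h^{-2}e_h\to\infty$;
2. $e_h\asymp h^{2n}$, where $n\ge1$ is the least integer for which (b) fails;
3. $e_h=O(h^n)$ for every $n$.

The first case occurs exactly when no framed map satisfies $q\in SO$ and $dF=q|_{TS}$ almost everywhere.

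The equivalence also holds for every density that is at least $c\operatorname{dist}^2(\cdot,SO)$ everywhere and at most $C\operatorname{dist}^2(\cdot,SO)$ near $SO$. Indeed, (a)$\Rightarrow$(b) uses only the first bound, and (c)$\Rightarrow$(d) only the second.

Suppose that $N=\mathbb R^d$, $S$ is simply connected and $n\ge2$. Then (b) says just that $\nabla^l\mathrm{Rm}=0$ on $S$ for $l\le n-2$. To see this, note that the flat bundle $TM|_S$ has a parallel frame $q$, and $q|_{TS}$ is a closed form because the connection is torsion-free.

So Theorem 2 contains [1, Theorem 1.1]. It also answers Question 2 of [7]: for simply connected $S$, the condition $\mathrm{Rm}|_S=0$ already gives $e_h=O(h^6)$. For general $S$, including multiply connected plates, the development is needed. For example, the flat metric $dr^2+\frac14r^2d\theta^2+dx_3^2$ over an annulus has nontrivial holonomy, and $e_h\asymp h^2$.

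The next theorem concerns the first case of Theorem 2.

**Theorem 3 (a topological logarithm).** Let $N=\mathbb R^d$, and let $w_2\in H^2(S;\mathbb Z_2)$ be the second Stiefel–Whitney class of $TM|_S$.

* (i) If $w_2\ne0$, then $e_h\ge ch^2|\log h|$.
* (ii) If $(S,g|_S)$ has a smooth isometric immersion in $\mathbb R^d$, then $e_h\le Ch^2|\log h|$. If in addition $w_2=0$ and $m\ge3$, then $e_h\le Ch^2$.

By Nash's theorem [16], such an immersion exists whenever $d\ge k(3k+11)/2$. For these $d$ and $m\ge3$, the **complete list** of behaviours of $e_h$ is therefore
$$h^2|\log h|\ \ (\text{exactly when }w_2\neq0),\qquad h^2,\ h^4,\ h^6,\ \dots,\qquad O(h^n)\text{ for all }n.$$
A low-dimensional example is the tube around $\mathbb{CP}^1\subset\mathbb{CP}^2$ with the Fubini–Study metric. Here $S$ is a round sphere and $w_2\ne0$, so $e_h\asymp h^2|\log h|$.

We turn to the $\Gamma$-limits. Let $N=\mathbb R^d$ and $n\ge2$, and assume $e_h=O(h^{2n})$. By Theorem 2 there is a development $(F,q)$, and $\nabla^l\mathrm{Rm}=0$ on $S$ for $l\le n-3$. Put
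$$Y(p)=F(x)+q_x\exp_x^{-1}p,\qquad x=\pi(p).$$
Identify $T_xM$ with $\mathbb R^d$ by $q_x$. Let $\Pi$ and $\Pi'=I-\Pi$ be the projections onto the two summands of $\mathbb R^d=T_xS\oplus M_x$. This splitting need not be orthogonal.

Let $W:\operatorname{Hom}(TM,\mathbb R^d)\to[0,\infty]$ be Borel, invariant under left multiplication by $SO(d)$, zero on $SO$, of class $C^2$ near $SO$, and at least $c\operatorname{dist}^2(\cdot,SO)$. Put
$$\mathcal E_h(u)=\int_{\Omega_h}W(du)\,d\mu_h,\qquad \mathcal Q_x(H)=\frac{d^2}{dt^2}\Big|_{t=0}W\big((I+tH)q_x\big).$$
The form $\mathcal Q_x$ depends only on $\operatorname{sym}H$ and is positive definite on symmetric matrices.

We regard functions on $\Omega_h$ as functions on $\Omega_1$ through $p=h\xi$. A bar denotes the fibre mean, $d_\xi$ is the fibre derivative on $\Omega_1$, and $Du=du\,(dY)^{-1}$. The limit space is
$$\mathcal A=\{(V,A)\in H^1(S;\mathbb R^d)\times H^1(S;so(d)):\ dV=A\,dF\}.$$
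We write $u_h\to(V,A)$ if
$$h^{1-n}(\bar u_h-\bar Y)\to V\ \text{ in }H^1(S),\qquad h^{1-n}(Du_h-I)\to A\ \text{ in }L^2(\Omega_1).$$
Define matrix fields on $\Omega_1$ by
$$\langle\mathcal Ka,b\rangle=\nabla^{n-2}\mathrm{Rm}(\xi,\dots,\xi;a,\xi,\xi,b),$$
$$T=\mathcal K\Big(\frac{1}{n!}\Pi+\frac{n-1}{(n+1)!}\Pi'\Big),\qquad \mathcal B_Aa=\big(dA(\Pi a)\big)\xi .$$
Let $\mathcal S$ be the $L^2(\Omega_1)$-closure of the fields $\operatorname{sym}(dw\,\Pi+d_\xi\varphi\,\Pi')$, where $w\in C^\infty(S;\mathbb R^d)$ and $\varphi\in C^\infty(\overline{\Omega_1};\mathbb R^d)$.

**Theorem 4 (the hierarchy).** In this setting suppose $k\le2n$. With $\delta_{n,2}$ the Kronecker symbol, define
$$I_n(V,A)=\min_{\ell\in\mathcal S}\frac12\int_{\Omega_1}\mathcal Q_x\Big(\ell+\frac{\delta_{n,2}}2A^TA+\mathcal B_A+T\Big)d\mu_1 .$$

* (i) If $\mathcal E_h(u_h)\le Ch^{2n}$, then, after rigid motions, a subsequence converges to an element of $\mathcal A$.
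* (ii) If $u_h\to(V,A)\in\mathcal A$, then $\liminf h^{-2n}\mathcal E_h(u_h)\ge I_n(V,A)$.
* (iii) For every $(V,A)\in\mathcal A$ there are $u_h\to(V,A)$ with $h^{-2n}\mathcal E_h(u_h)\to I_n(V,A)$.

Consequently $h^{-2n}\inf\mathcal E_h\to\min I_n$.

For plates, minimising over $\varphi$ gives the functionals of [1]. For $k\le4$ the theorem covers every level $n\ge2$ in every codimension, so it answers Question 3 of [7] in these dimensions. In particular it gives the whole higher-order hierarchy for rods in $\mathbb R^3$.

I do not obtain $\Gamma$-limits for $k>2n$ or for curved targets. In low codimension, Theorem 1 reduces the regime $e_h\gg h^2$ to $r_{h,1}$ but does not evaluate it.

## 2. Cells and Lipschitz truncation

Cover $S$ by the relative interiors of finitely many bi-Lipschitz images of $[0,1]^k$, over each of which $M$ has a smooth orthonormal trivialisation. Over each such chart, $\Omega_h$ is bi-Lipschitz to the convex set $(0,1)^k\times B_h^m$, uniformly in $h$.

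Choose a maximal $h$-separated set $\{x_i\}\subset S$. Take a smooth partition of unity $\{\chi_i\}$ on $S$ with $\operatorname{supp}\chi_i\subset B(x_i,2h)$ and $|\nabla^l\chi_i|\le Ch^{-l}$ for $l\le2$. In a suitable chart, choose a subcube of side comparable to $h$ whose image contains $S\cap B(x_i,3h)$. The *cell* $\mathcal C_i$ is the part of $\Omega_h$ over the interior of that image. Write $i\sim j$ if the supports of $\chi_i$ and $\chi_j$ meet. Then:

* The cells have bounded overlap, and $\mu_h(\mathcal C_i)\asymp h^k$. Each $i$ has boundedly many neighbours $j\sim i$.
* The cells are uniformly bi-Lipschitz to a cube of side $h$.
* There are points $p_i$ and a constant $\rho$ with $B(p_i,ch)\subset\mathcal C_i\Subset B(p_i,\rho h)$.
* If $i\sim j$, then $\mathcal C_i\cap\mathcal C_j$ contains a ball of radius $ch$.

We use the rigidity estimate of Friesecke, James and Müller [13, 14]:
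$$\min_{R\in SO(d)}\|\nabla v-R\|_{L^2(D)}\le C\|\operatorname{dist}(\nabla v,SO(d))\|_{L^2(D)},\qquad v\in H^1(D;\mathbb R^d).\tag{3}$$
The constant is dilation invariant, and it is uniform over domains $D\subset\mathbb R^d$ that are uniformly bi-Lipschitz to a cube.

Taylor's theorem and the equivalence of norms on polynomials give
$$\|f\|_{C^l(B_\rho)}\le C\big(\|f\|_{L^2(B')}+\|\nabla^{l+1}f\|_{L^\infty(B_\rho)}\big)\tag{4}$$
for all balls $B'\subset B_\rho\subset\mathbb R^d$ with radius bounded below.

The next lemma adapts the truncation in [13]. Its use for curved targets comes from [8, 9].

**Lemma 5.** For every $u\in W^{1,2}(\Omega_h;N)$ there is a $C$-Lipschitz map $u':\Omega_h\to N$ with $E_h(u')\le CE_h(u)$, where $C$ is independent of $u$ and $h$.

*Proof.* Convex subsets of $\mathbb R^d$ are doubling and satisfy the $(1,1)$-Poincaré inequality with constants depending only on $d$. Hence $(\Omega_h,\mu_h)$ is doubling and satisfies a weak $(1,1)$-Poincaré inequality, uniformly in $h$. For small balls one uses a single chart. For large balls one chains the finitely many charts.

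By [15, Theorem 3.2], outside a null set,
$$|u(p)-u(p')|\le C\operatorname{dist}(p,p')\big(\mathcal M|du|(p)+\mathcal M|du|(p')\big),$$
where $\mathcal M$ is the maximal operator. Put $\theta=\operatorname{dist}(du,SO)$, so that $|du|\le\sqrt d+\theta$. Then $u$ is $C$-Lipschitz on $\mathcal G=\{\mathcal M\theta\le1\}$, up to a null set. The maximal inequality gives $\mu_h(\Omega_h\setminus\mathcal G)\le CE_h(u)$.

Balls of radius $t\le1$ have measure at least $ct^d$. So, if $E_h(u)$ is small, every point is within $CE_h(u)^{1/d}$ of $\mathcal G$. Thus for $E_h(u)\le c_0$, a $C$-Lipschitz $\mathbb R^\nu$-valued extension of $u|_{\mathcal G}$ stays in a tubular neighbourhood of $N$. Let $u'$ be its projection to $N$. Then $(u',du')=(u,du)$ almost everywhere on $\mathcal G$, which gives the bound. If $E_h(u)>c_0$, take $u'$ constant. ∎

## 3. The upper bound in Theorem 1

For $p\in\Omega_h$ put $x=\pi(p)$ and $\zeta=\exp_x^{-1}p$, so that $|\zeta|\le Ch$. Let $\tau:T_xM\to T_pM$ be parallel transport along $t\mapsto\exp_x(t\zeta)$. The following is a quantitative form of Cartan's Jacobi field argument.

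**Lemma 6.** For a framed map $(F,q)$, the map $u(p)=\exp_{F(x)}(q_x\zeta)$ lies in $W^{1,2}(\Omega_h;N)$. Almost everywhere it satisfies $\operatorname{dist}(du_p,SO)\le C\eta(x)$, where
$$\eta=\operatorname{dist}(q,SO)+\big|dF-q|_{TS}\big|+h|\nabla q|+\sum_{j=2}^nh^j|D_j(q)|+h^{n+1}.$$

*Proof.* The map $u$ is a smooth function of $(p,F(x),q_x)$ with bounded derivatives. By the Sobolev chain rule, it suffices to prove the pointwise bound for smooth $(F,q)$.

Move $p$ with unit velocity $\dot p$. Let $X=d\pi(\dot p)$, and let $Z$ be the covariant derivative of $\zeta$. Then $|X|+|Z|\le C$. Differentiating the geodesics $\exp_x(t\zeta)$ and $\exp_{F(x)}(tq\zeta)$ gives Jacobi fields $J$ and $\tilde J$, whose values at $t=1$ are $\dot p$ and $du(\dot p)$. In parallel frames,
$$J''+KJ=0,\qquad J(0)=X,\qquad J'(0)=Z,$$
$$\tilde J''+\tilde K\tilde J=0,\qquad\tilde J(0)=dF(X),\qquad\tilde J'(0)=qZ+(\nabla_Xq)\zeta .$$
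Taylor's theorem gives
$$\langle K(t)a,b\rangle=\sum_{j=2}^n\frac{t^{j-2}}{(j-2)!}\nabla^{j-2}\mathrm{Rm}(\zeta,\dots,\zeta;a,\zeta,\zeta,b)+O(h^{n+1})|a||b|.\tag{5}$$
The same formula holds for $\langle\tilde K(t)qa,qb\rangle$, with $q^*\nabla^{j-2}\widetilde{\mathrm{Rm}}$ in place of $\nabla^{j-2}\mathrm{Rm}$.

Let $Q\in SO$ be nearest to $q$. Then $|\tilde KQ-QK|\le C\eta$. Hence $H=\tilde J-QJ$ satisfies
$$|H''+\tilde KH|\le C\eta,\qquad |H(0)|+|H'(0)|\le C\eta .$$
Gronwall's inequality gives $|H(1)|\le C\eta$. So $du_p$ is within $C\eta$ of $\tilde\tau Q\tau^{-1}\in SO$, where $\tilde\tau$ is parallel transport along the image geodesic. ∎

Squaring and integrating gives $e_h\le C(r_{h,n}+h^{2n+2})$.

## 4. The lower bound in Theorem 1

As in [7], we localise at scale $h$. The new point is to control all Taylor coefficients of the metric mismatch at once. This must be done even though each metric separately deviates from the Euclidean one by order $h^2$, which may be far larger than the strain.

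**Lemma 7.** Fix a ball $B\subset\mathbb R^d$ centred at $0$. On the space of symmetric-matrix-valued polynomials $P$ of degree at most $n$ with $P(z)z=0$, equipped with any norm,
$$\|P\|\le C\inf_{w\in H^1(B;\mathbb R^d)}\|P-2\operatorname{sym}\nabla w\|_{L^1(B)}.$$

*Proof.* The infimum is a seminorm on a finite-dimensional space, so it suffices to show that it vanishes only at $P=0$. If it vanishes, then $P$ is a limit of symmetric gradients. It therefore satisfies Saint-Venant's equations
$$\partial_\alpha\partial_\beta P_{ij}+\partial_i\partial_jP_{\alpha\beta}-\partial_i\partial_\beta P_{\alpha j}-\partial_\alpha\partial_jP_{i\beta}=0 .$$
These equations and $P(z)z=0$ hold for each homogeneous part. So let $P$ be homogeneous of degree $s$. The case $s=0$ is clear. Otherwise, differentiating $z_\alpha P_{\alpha\beta}=0$ gives
$$z_\alpha\partial_iP_{\alpha\beta}=-P_{i\beta},\qquad z_\alpha z_\beta\partial_i\partial_jP_{\alpha\beta}=2P_{ij}.$$
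Contract Saint-Venant's equations with $z_\alpha z_\beta$ and use Euler's identity. This gives
$$0=\big[s(s-1)+2+2(s-1)\big]P=s(s+1)P.\qquad∎$$

By Lemma 5 it suffices to consider a $C$-Lipschitz map $u$. Put
$$\epsilon_i=\Big(\operatorname{avg}_{\mathcal C_i}\operatorname{dist}^2(du,SO)\Big)^{1/2}+h^{n+1}.$$
Then
$$\epsilon_i\le C,\qquad\sum_ih^k\epsilon_i^2\le C\big(E_h(u)+h^{2n+2}\big).\tag{6}$$

**Lemma 8.** For each $i$ there are $y\in N$ and $Q\in SO$ such that $\Phi_i=\exp_y\circ\, Q\circ\exp_{p_i}^{-1}$ satisfies
$$\operatorname{avg}_{\mathcal C_i}|u-\Phi_i|^2\le Ch^2\epsilon_i^2\tag{7}$$
and, pointwise on $B(p_i,\rho h)$,
$$\operatorname{dist}(d\Phi_i,SO)+h|\nabla d\Phi_i|+\sum_{j=2}^nh^j|D_j(d\Phi_i)|\le C\epsilon_i.\tag{8}$$

*Proof.* **Normalisation.** In the coordinates $z\mapsto\exp_{p_i}(hz)$, the cell becomes a domain $D$ with $B:=B_c(0)\subset D\subset B_\rho$.

Let $y$ minimise $\int_B\operatorname{dist}_N^2(y,u)\,dz$. This is Karcher's centre of mass, also used in [9]. The image of the cell has diameter $O(h)$, so it lies within $Ch$ of $y$. Hence $v=h^{-1}\exp_y^{-1}u$ is defined on $D$ and satisfies $|v|+|\nabla v|\le C$. The first variation in $y$ gives $\int_Bv=0$.

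Choose $Q\in SO$ minimising $\|\nabla v-Q\|_{L^2(D)}$, and use it to identify $T_yN$ with $T_{p_i}M=\mathbb R^d$. Put $w=v-z$. Since $\int_Bw=0$, estimate (3) and Poincaré's inequality give
$$\|w\|_{H^1(D)}\le C\|\operatorname{dist}(\nabla v,SO(d))\|_{L^2(D)}.\tag{9}$$

**The metric mismatch.** Let $I+a(z)$ and $I+b(z)$ be the matrices of $h^{-2}g$ and $h^{-2}\tilde g$ in these rescaled normal coordinates. On any fixed ball, $a$ and $b$ are $O(h^2)$ in $C^1$, and their derivatives of order $l\ge2$ are $O(h^l)$. Gauss's lemma gives $a(z)z=b(z)z=0$. So the Taylor polynomial $P$ of $a-b$ of degree $n$ satisfies
$$P(z)z=0,\qquad\|P\|\le Ch^2,\qquad\|a-b-P\|_{C^n(B_\rho)}\le Ch^{n+1}.$$

Put $\theta=\operatorname{dist}(du,SO)$. Because $\nabla v$ is bounded,
$$\nabla v^T(I+b(v))\nabla v=I+a+O(\theta),$$
$$\nabla v^Tb(v)\nabla v=b(z)+O\big(h^2|w|+h^2|\nabla w|\big).$$
Subtracting gives
$$\nabla v^T\nabla v-I=P+O\big(\theta+h^{n+1}+h^2|w|+h^2|\nabla w|\big).\tag{10}$$

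**Absorbing the errors.** Where $\det\nabla v>0$, we have $\operatorname{dist}(\nabla v,SO(d))\le|\nabla v^T\nabla v-I|$. Elsewhere $\theta\ge1$, so this distance is at most $C\theta$. Insert (10) into (9) and absorb the term $Ch^2\|w\|_{H^1}$. We obtain
$$\|w\|_{H^1(D)}\le C(\|P\|+\epsilon_i).\tag{11}$$
The left side of (10) equals $2\operatorname{sym}\nabla w+\nabla w^T\nabla w$. Lemma 7 and (11) therefore give
$$\|P\|\le C\big(\epsilon_i+h^2\|w\|_{H^1}+\|w\|_{H^1}^2\big)\le C\epsilon_i+Ch^2\|P\|,$$
where we used $\epsilon_i\le C$ and $\|P\|\le Ch^2$. Absorbing once more,
$$\|w\|_{H^1(D)}+\|a-b\|_{C^n(B_\rho)}\le C\epsilon_i .$$

The bound on $w$ gives (7). In our coordinates $\Phi_i$ is the identity. So $h\nabla d\Phi_i$ is the difference of the Christoffel symbols of $I+b$ and $I+a$. Likewise, $h^jD_j(d\Phi_i)$ is the difference of their $(j-2)$-th covariant derivatives of curvature. These quantities are smooth functions of the $n$-jets of the metrics, and (8) follows. ∎

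**Gluing.** Let $j\sim i$, and consider $f=h^{-1}(\Phi_j-\Phi_i)\in\mathbb R^\nu$ in the rescaled coordinates at $p_i$. The maps $\Phi_i,\Phi_j$ have uniformly bounded derivatives before rescaling, so $|\nabla^{n+2}f|\le Ch^{n+1}$. By (7), $\|f\|_{L^2(B')}\le C(\epsilon_i+\epsilon_j)$ on a ball $B'$ of fixed radius in the overlap. Then (4), with $l=n+1$, gives
$$\|f\|_{C^2(B_\rho)}\le C(\epsilon_i+\epsilon_j).$$

Put $\hat\epsilon_i=\sum_{j\sim i}\epsilon_j\le C$ and $\Psi=\sum_j(\chi_j\circ\pi)\Phi_j$. Since $\Psi-\Phi_i=\sum_j(\chi_j\circ\pi)(\Phi_j-\Phi_i)$, over $\operatorname{supp}\chi_i$ we have
$$|\nabla^l(\Psi-\Phi_i)|\le Ch^{1-l}\hat\epsilon_i,\qquad l=0,1,2.$$
In particular $\Psi$ is within $Ch$ of $N$. Let $U$ be its nearest-point projection to $N$. The projection is smooth and fixes $\Phi_i$, so $U-\Phi_i$ obeys the same bounds.

The quantities $\operatorname{dist}(dU,SO)$ and $D_j(dU)$ are Lipschitz functions of $(U,dU)$ for bounded $dU$. Also, $\nabla dU$ is the part of the $\mathbb R^\nu$-valued Hessian tangent to $N$. So (8) holds for $U$ over $\operatorname{supp}\chi_i$, with $\hat\epsilon_i$ in place of $\epsilon_i$.

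Set $F=U|_S$, and let $q$ be the radial retraction of $dU|_S$ onto $\{|q|\le\sqrt d\}$. Then $|q-dU|\le\operatorname{dist}(dU,SO)$ and $|\nabla q|\le|\nabla dU|$. By (6),
$$J_{h,n}(F,q)\le C\sum_ih^k\hat\epsilon_i^2\le C\big(E_h(u)+h^{2n+2}\big).$$
This proves (1).

**Proof of (2).** The case $n=1$ follows from (1), so let $n\ge2$. For $N=\mathbb R^d$ the tensors $D_j$ do not depend on $q$. Hence
$$r_{h,n}=r_{h,1}+h^4\sum_{l=0}^{n-2}h^{2l}\int_S|\nabla^l\mathrm{Rm}|^2dx .$$
For $x\in\pi(\mathcal C_i)$, Taylor's theorem and (4) give
$$\sum_{l=0}^{n-2}h^l|\nabla^l\mathrm{Rm}(x)|+h^{n-1}\asymp\big(\operatorname{avg}_{\mathcal C_i}|\mathrm{Rm}|^2\big)^{1/2}+h^{n-1}.$$
Here covariant and coordinate derivatives give comparable sums on the left. Square, integrate over $\pi(\mathcal C_i)$, and sum over $i$ to obtain (2).

All constants in Sections 2–4 depend on $g$ only through its ellipticity and finitely many derivatives. This completes the proof of Theorem 1. ∎

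## 5. Proof of Theorem 2

We start with a compactness observation. Suppose $J_{h,1}(F_h,q_h)\le Ch^2$ along a sequence $h\to0$. Regard $q_h$ as a section of $T^*M|_S\otimes\mathbb R^\nu$. Its derivative is $\nabla q_h+\mathrm{II}(dF_h,q_h)$, where $\mathrm{II}$ is the second fundamental form of $N$. So $(F_h,q_h)$ is bounded in $W^{1,2}$, after translations if $N=\mathbb R^d$.

A subsequence converges weakly in $W^{1,2}$ and almost everywhere to a framed map $(F,q)$ with
$$q\in SO,\qquad dF=q|_{TS}.\tag{12}$$
The projections onto $T_{F_h}N$ converge boundedly almost everywhere, so $\nabla q_h\rightharpoonup\nabla q$ in $L^2$.

**(a)$\Rightarrow$(b).** By Theorem 1 there are framed maps with $J_{h,n}(F_h,q_h)=o(h^{2n})$ along a sequence. Thus $\nabla q_h\to0$ and $D_j(q_h)\to0$ in $L^2$ for $2\le j\le n$. The limit satisfies (12), $\nabla q=0$ and $D_j(q)=0$.

The equations $dF=q|_{TS}$ and $\nabla q=0$ express all first derivatives of $(F,q)$ as smooth functions of $(x,F,q)$. By induction, derivatives of every order are bounded. So $(F,q)$ is smooth up to the boundary.

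**(b)$\Rightarrow$(c).** Let $Y$ be the map of Lemma 6, which does not depend on $h$. Here $\eta=h^{n+1}$. Taking $h=2|\xi|$ gives $\operatorname{dist}(dY,SO)\le C|\xi|^{n+1}$.

The implications (c)$\Rightarrow$(d)$\Rightarrow$(a) are immediate.

If $\liminf h^{-2}e_h<\infty$, then Theorem 1 and the observation give a framed map satisfying (12). Conversely, such a map has $J_{h,1}=O(h^2)$, so $e_h=O(h^2)$. This characterises case 1.

Outside case 1, either (d) holds for all $n$, which is case 3, or it first fails at some $n\ge1$. In the latter event $e_h=O(h^{2n})$, and the failure of (a) gives $e_h\ge ch^{2n}$. ∎

## 6. Proof of Theorem 3

By Theorem 1 it suffices to prove the bounds for $r_{h,1}$. The logarithm arises in the same way as the energy of a Ginzburg–Landau vortex.

**Lemma 9.** Let $E$ be a nontrivial oriented Euclidean bundle of rank $d$, with a metric connection, over a closed Riemannian surface $\Sigma$. Every $W^{1,2}$ section $q$ of $\operatorname{Hom}(E,\mathbb R^d)$ with $|q|\le\sqrt d$ satisfies
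$$\int_\Sigma\big(|\nabla q|^2+h^{-2}\operatorname{dist}^2(q,SO)\big)\ge c|\log h| .$$

*Proof.* Let $q_s=\exp(-s^2\nabla^*\nabla)q$ for $0<s\le1$. The maximum principle gives $|q_s|\le\sqrt d$. Interior estimates for the heat equation give $|\nabla q_s|\le C/s$.

Since $E$ is nontrivial, the smooth section $q_s$ is non-invertible at some point. There $\operatorname{dist}(q_s,SO)\ge1$. This distance is therefore at least $1/2$ on a disc of radius $cs$, so
$$cs^2\le\|q-q_s\|_{L^2}^2+\|\operatorname{dist}(q,SO)\|_{L^2}^2 .$$
Multiply by $s^{-3}$ and integrate over $h<s<1$. Since $\int_0^\infty s^{-3}(1-e^{-s^2\lambda})^2ds=C\lambda$ for $\lambda\ge0$, the spectral theorem gives
$$\int_0^1s^{-3}\|q-q_s\|_{L^2}^2\,ds\le C\|\nabla q\|^2_{L^2}.$$
The claim follows. ∎

**Proof of (i).** Every class in $H_2(S;\mathbb Z_2)$ is represented by a map from a closed surface. So there is a smooth $f:\Sigma\to\operatorname{int}S$ with $f^*w_2\ne0$.

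Embed a neighbourhood of $S$ in a Euclidean space. For $t$ in a small closed ball of that space, let $f_t$ be the nearest-point projection of $f+t$ to $S$. The map $(\sigma,t)\mapsto f_t(\sigma)$ is a submersion. Hence
$$\int\!\!\int_\Sigma\phi(f_t(\sigma))\,d\sigma\,dt\le C\int_S\phi\,dx\qquad\text{for all }\phi\ge0 .$$
Given a framed map $(F,q)$, apply Lemma 9 to $f_t^*q$ for almost every $t$. The bundles $f_t^*TM$ are nontrivial and form a compact smooth family, so the constant is uniform. Integrating in $t$ gives $J_{h,1}(F,q)\ge ch^2|\log h|$.

**Proof of (ii).** Let $F$ be the isometric immersion. Extend it as an immersion to a compact smooth neighbourhood $S'$ of $S$ in $\hat S$, and triangulate $S'$ smoothly. If $w_2=0$ on $S$, we may assume $w_2=0$ on $S'$, because $S$ is a neighbourhood retract.

Let $\mathcal P\to S'$ be the bundle of isometries $b:(T_x\hat S)^\perp\to(dF(T_x\hat S))^\perp$ for which $dF\oplus b$ preserves orientation. Its fibre $SO(m)$ is connected, so it has a Lipschitz section over the $1$-skeleton.

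For $m\ge3$, the map $b\mapsto dF\oplus b$ into the oriented frame bundle of $TM|_{S'}$ induces an isomorphism on fundamental groups of fibres. So the obstruction to a section of $\mathcal P$ over the $2$-skeleton is $w_2$ [17, §12]. We thus have a Lipschitz section $b$ over the $l$-skeleton, where $l=1$ in general and $l=2$ under the additional hypotheses. If $k\le l$, the framed map $(F,dF\oplus b)$ finishes the proof.

Otherwise we use homogeneous extension, as in [18]. Let $Z$ be the dual skeleton of dimension $k-l-1$, and put $\varrho=\operatorname{dist}(\cdot,Z)$. Each top-dimensional simplex of the barycentric subdivision is the join of a face in the $l$-skeleton and a face in $Z$. So each $x\notin Z$ can be written as $(1-s)x'+sz$, with $x'$ in the $l$-skeleton and $z\in Z$. The map $x\mapsto x'$ is continuous, and its derivative is at most $C/(1-s)\le C/\varrho$.

Define $b(x)$ by parallel transport of $b(x')$ along the segment from $x'$ to $x$, using metric connections on the two normal bundles. Then $|\nabla b|\le C/\varrho$. Put
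$$q=dF\oplus\min(1,\varrho/h)\,b .$$
On $S$ this is a Lipschitz framed map, with $q\in SO$ where $\varrho\ge h$. Therefore
$$J_{h,1}(F,q)\le Ch^2\int_S\max(\varrho,h)^{-2}dx .$$
Since $|\{\varrho<t\}|\le Ct^{l+1}$, the integral is $O(|\log h|)$ for $l=1$ and $O(1)$ for $l=2$. ∎

## 7. Proof of Theorem 4

The approximation by rotations and the semicontinuity argument follow the method of [13, 14]. We write $\partial_i$ for base derivatives on $\Omega_1$ in a local orthonormal trivialisation.

### 7.1 Three preliminary facts

**The reference map.** Since $\zeta=h\xi+O(h^2)$ and the fibre balls are centred,
$$Y=F+h\xi+O(h^2),\qquad\bar Y=F+O(h^2)\qquad\text{in }C^1(\overline{\Omega_1}).\tag{13}$$
In the notation of Lemma 6, $dY(\dot p)=X+Z$. By (5),
$$K(t)=h^n\frac{t^{n-2}}{(n-2)!}\mathcal K+O(h^{n+1}).$$
The Jacobi equation then gives, for $a=\tau^{-1}\dot p$,
$$\begin{aligned}a&=X+Z-\int_0^1(1-t)K(t)(X+tZ)\,dt+O(h^{2n})\\&=X+Z-h^n\mathcal K\Big(\frac X{n!}+\frac{(n-1)Z}{(n+1)!}\Big)+O(h^{n+1}).\end{aligned}$$
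Also $X=\Pi a+O(h)$ and $Z=\Pi'a+O(h)$. Hence
$$dY\,\tau=I+h^nT+O(h^{n+1}).\tag{14}$$
In particular, $\inf\mathcal E_h\le Ch^{2n}$.

**The strain.** Suppose $Du_h=I+h^{n-1}A_h+h^nG_h$, with $A_h$ and $G_h$ bounded in $L^2$. By (14),
$$L_h:=du_h\,\tau=I+h^{n-1}A_h+h^nG_h',\qquad G_h'-G_h\to T\ \text{ in }L^2.$$
Consequently
$$\frac{L_h^TL_h-I}{2h^n}=\frac{\operatorname{sym}A_h}h+\frac{h^{n-2}}2A_h^TA_h+\operatorname{sym}G_h'+O\big((h^{n-1}|A_h|+h^n|G_h'|)|G_h'|\big).\tag{15}$$
Moreover, uniformly as $(h,H)\to0$,
$$W\big((I+H)\tau^{-1}\big)=\tfrac12\mathcal Q_x(H)+o(|H|^2).\tag{16}$$

**Interpolation.** Put $s=2n/(n-1)\le4$. The hypothesis $k\le2n$ gives $H^1(S)\subset L^s(S)$. Since $(n-1)(4-s)=2n-4$,
$$\big\|h^{n-2}|A_h|^2\big\|_{L^2}^2\le\big(h^{n-1}\|A_h\|_\infty\big)^{4-s}\|A_h\|_{L^s}^s.\tag{17}$$

### 7.2 Compactness

Let $\mathcal E_h(u_h)\le Ch^{2n}$. By (14), $\|\operatorname{dist}(Du_h,SO(d))\|_{L^2}\le Ch^n$.

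The map $Y$ extends to a smooth immersion near $S$, so it is uniformly bi-Lipschitz on cells. Apply (3) to $u_h\circ Y^{-1}$ on $Y(\mathcal C_i)$. This gives rotations $R_i$ for which $\gamma_i^2:=\operatorname{avg}_{\mathcal C_i}|Du_h-R_i|^2$ satisfies $\sum_ih^k\gamma_i^2\le Ch^{2n}$. Comparing on overlaps gives $|R_i-R_j|\le C(\gamma_i+\gamma_j)$ for $i\sim j$. So the bounded field $R_h=\sum_i\chi_iR_i$ on $S$ satisfies
$$\|Du_h-R_h\|_{L^2}+\|\operatorname{dist}(R_h,SO(d))\|_{L^2}+h\|dR_h\|_{L^2}\le Ch^n.\tag{18}$$

By Poincaré's inequality, after rotating $u_h$ we have $\|R_h-I\|_{H^1}\le Ch^{n-1}$. Put
$$A_h=h^{1-n}(R_h-I),\qquad G_h=h^{-n}(Du_h-R_h),\qquad V_h=h^{1-n}(\bar u_h-\bar Y).$$
Along a subsequence, $A_h\rightharpoonup A$ in $H^1$ and $G_h\rightharpoonup G$ in $L^2$. By (18), the field
$$\frac{R_h^TR_h-I}{2h^n}=\frac{\operatorname{sym}A_h}h+\frac{h^{n-2}}2A_h^TA_h$$
is bounded in $L^2$. By (17), so is its last term. Thus we may assume $h^{-1}\operatorname{sym}A_h\rightharpoonup B$ in $L^2$. In particular $A$ is skew.

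Averaging $\partial_iu_h=Du_h\,\partial_iY$ over fibres gives
$$\partial_iV_h=A_h\partial_i\bar Y+h\,\overline{G_h\partial_iY}.\tag{19}$$
After translations, $V_h\to V$ in $H^1$ with $dV=A\,dF$. Together with (18), this proves (i).

### 7.3 Lower bound

Let $u_h\to(V,A)$. Pass to a subsequence realising the lower limit, which we may assume finite. By (18), $A_h\to A$ in $L^2$ and $A_h$ is bounded in $H^1$. So §7.2 applies without further rigid motions.

Define
$$\varphi_h=h^{-n-1}\big[u_h-\bar u_h-R_h(Y-\bar Y)\big].$$
It has zero fibre mean, and direct differentiation gives
$$d_\xi\varphi_h=G_h\,h^{-1}d_\xi Y,\qquad h\,\partial_i\varphi_h=G_h\partial_iY-\overline{G_h\partial_iY}-(\partial_iA_h)\frac{Y-\bar Y}h .$$
The first identity and Poincaré's inequality on fibres bound $\varphi_h$ and $d_\xi\varphi_h$ in $L^2$. Let $\varphi$ be a weak limit. Since $h\,\partial_i\varphi_h\to0$ in distributions, the two identities and (13) yield
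$$G=\bar G\,\Pi+\mathcal B_A+d_\xi\varphi\,\Pi'.$$

By density, the definition of $\mathcal S$ allows any $w\in H^1$ and any $\varphi$ with $\varphi,d_\xi\varphi\in L^2$. Using the pair $(V_h/h,\ A_h\xi/h)$, we see that
$$h^{-1}\operatorname{sym}(dV_h\Pi+A_h\Pi')=\operatorname{sym}\big(h^{-1}(dV_h-A_h\,dF)\Pi\big)+h^{-1}\operatorname{sym}A_h$$
belongs to $\mathcal S$. By (13) and (19), it converges weakly to $\operatorname{sym}(\bar G\Pi)+B$. The subspace $\mathcal S$ is weakly closed. Therefore
$$\ell:=B+\operatorname{sym}(G-\mathcal B_A)\in\mathcal S .$$

Write $L_h=O_h(I+h^nH_h)$, where $O_h$ is a measurable choice of nearest rotation. Then $H_h$ is bounded in $L^2$. The left side of (15) equals $\operatorname{sym}H_h+\frac12h^nH_h^TH_h$. Both $h^nH_h^TH_h$ and the error term in (15) tend to zero in $L^1$. Also $h^{n-2}A_h^TA_h\to\delta_{n,2}A^TA$ in $L^1$. Hence
$$\operatorname{sym}H_h\rightharpoonup\ell+\frac{\delta_{n,2}}2A^TA+\operatorname{sym}(\mathcal B_A+T)\quad\text{in }L^2.$$
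Multiplying by the indicator of $\{|H_h|\le1/h\}$ does not change this weak limit. On that set $h^nH_h\to0$ uniformly. Frame indifference, (16) and weak lower semicontinuity of $\int\mathcal Q_x$ now give (ii).

### 7.4 Recovery sequence

Let $(V,A)\in\mathcal A$, so that $V\in H^2$. Extend $V$ and $A$ beyond $S$, localise them by a fixed partition of unity, and convolve in charts with an even mollifier $\rho_h$ at scale $h$. For $k\ge1$ we have
$$\|f*\rho_h-f\|_{L^2}=o(h)\quad(f\in H^1),\qquad\|f*\rho_h\|_\infty=o(h^{-k/p})\quad(f\in L^p,\ p<\infty).$$
Both follow from the corresponding $O$-bounds and the density of test functions. Since $k/s\le n-1$ and $k/2\le n$, we obtain smooth fields $V_h\to V$ and skew fields $A_h\to A$, converging in $H^1$, with
$$\|dV_h-A_h\,dF\|_{L^2}=o(h),\qquad h^{n-1}\big(\|dV_h\|_\infty+\|A_h\|_\infty\big)+h^n\|dA_h\|_\infty\to0.\tag{20}$$
For $k=0$ no smoothing is needed.

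Fix smooth $w$ and $\varphi$, and put
$$u_h=Y+h^{n-1}\big(V_h+A_h(Y-F)\big)+h^nw+h^{n+1}\varphi(x,\xi).$$
Differentiation gives $Du_h=I+h^{n-1}A_h+h^nG_h$, where
$$G_h\partial_iY=\frac{\partial_iV_h-A_h\partial_iF}h+(\partial_iA_h)\frac{Y-F}h+\partial_iw+h\,\partial_i\varphi,\qquad G_h\,h^{-1}d_\xi Y=d_\xi\varphi .$$
By (13) and (20),
$$G_h\to\mathcal B_A+dw\,\Pi+d_\xi\varphi\,\Pi'\ \text{ in }L^2,\qquad h^n\|G_h\|_\infty\to0 .$$
It follows that $u_h\to(V,A)$ and that $L_h\to I$ uniformly.

Next, $h^{n-2}A_h^TA_h\to\delta_{n,2}A^TA$ strongly in $L^2$. For $n=2$ this follows from $H^1\subset L^4$. For $n\ge3$ it follows from (17) and (20). Since $\operatorname{sym}A_h=0$, formula (15) gives
$$\frac{L_h^TL_h-I}{2h^n}\to\operatorname{sym}\big(dw\,\Pi+d_\xi\varphi\,\Pi'+\mathcal B_A+T\big)+\frac{\delta_{n,2}}2A^TA\quad\text{in }L^2.$$
By polar decomposition and (16), $h^{-2n}\mathcal E_h(u_h)$ converges to the expression minimised in $I_n(V,A)$, evaluated at $\ell=\operatorname{sym}(dw\,\Pi+d_\xi\varphi\,\Pi')$. Such fields are dense in $\mathcal S$, so a diagonal argument proves (iii).

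Finally, apply (i) and (ii) to almost minimisers and compare with (iii). This shows that $I_n$ attains its minimum and that $h^{-2n}\inf\mathcal E_h\to\min I_n$. ∎
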